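\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,bbm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathscr T}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbbm 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\twist}[1]{\langle #1\rangle}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Real}{Re}

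\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{On dualizing objects in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber proved that every excellent scheme with a dimension function has an \'etale dualizing complex. We show that the analogous statement for the stable motivic homotopy category is false, already with rational coefficients. For $\SH_\QQ$ we solve the existence problem completely: the only obstruction is a class in $H^2(X_r,\ZZ/2)$, where $X_r$ is the real spectrum, and this class can be nonzero. For modules over a commutative motivic ring spectrum in characteristic zero, we prove that dualizing objects always exist Nisnevich-locally, and that their global existence forces the Betti realization of the ring spectrum to be complex orientable.
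\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Summary of results}

Let $X$ be an excellent scheme with a dimension function, and let $n$ be invertible on $X$. By a theorem of Gabber \cite[Exp.~XVII]{ILO}, constructible \'etale sheaves of $\ZZ/n$-modules on $X$ admit a dualizing complex. No base scheme appears in this statement.

For motivic spectra, Grothendieck--Verdier duality has been established over a regular base. In particular, D\'eglise, Fasel, Jin and Khan \cite{DFJK} proved that $f^!\un$ is dualizing in $\SH(X)_\QQ$ when $f:X\to S$ is of finite type and $S$ is regular and quasi-excellent. Our first result is that the regular base cannot simply be removed.

For a commutative algebra $\E$ in $\SH(\spec\QQ)$ and a $\QQ$-scheme $X$, write $\Mod_\E(X)$ for the $\infty$-category of modules over the pullback of $\E$. Write $\E[1/2]=\E_+\times\E_-$ for Morel's decomposition.

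\begin{thmi}\label{thm:A}
There is an affine excellent $\QQ$-scheme $X$ of finite dimension, with a dimension function, such that neither $\SH(X)$ nor $\SH(X)_\QQ$ has a dualizing object. More generally, $\Mod_\E(X)$ has no dualizing object whenever $\E_-\neq0$. The scheme $X$ is the union of two regular closed subschemes with regular intersection.
\end{thmi}

The last condition on $\E$ holds for hermitian K-theory, for special linear cobordism and for Milnor--Witt motivic cohomology. With rational coefficients we can say exactly when duality holds.

\begin{thmi}\label{thm:B}
Let $X$ be an excellent scheme with a dimension function, of any characteristic, and let $X_r$ be its real spectrum.
\begin{enumerate}[label={\rm(\Roman*)},leftmargin=*]
\item \emph{Criterion.} A constructible object $K\in\SH(X)_\QQ$ is dualizing if and only if $f^!K$ is $\otimes$-invertible for every morphism $f:Y\to X$ of finite type with $Y$ regular.
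\item \emph{Plus part.} The category $\SH(X)_{\QQ,+}$ has a dualizing object.
\item \emph{Obstruction.} There is a canonical class
$$w(X)\in H^2(X_r,\ZZ/2),$$
compatible with pullback along morphisms of finite type, which vanishes if and only if $\SH(X)_\QQ$ has a dualizing object.
\item \emph{Vanishing.} One has $w(X)=0$ if $X$ is the spectrum of a semi-local ring, if $\dim X\leqslant1$, or if no residue field of $X$ is formally real.
\end{enumerate}
\end{thmi}

Theorem~\ref{thm:A} shows that $w(X)$ is not always zero. The cause is that $\SH_\QQ$ is not oriented, and the same cause operates for all coefficients. Let $\Real_\RR(\E)$ and $\Real_\CC(\E)$ denote the real and complex Betti realizations.

\begin{thmi}\label{thm:C}
Let $\E$ be a commutative algebra in $\SH(\spec\QQ)$.
\begin{enumerate}[label={\rm(\Roman*)},leftmargin=*]
\item \emph{Local existence.} Every quasi-excellent $\QQ$-scheme $X$ has a Nisnevich cover $U\to X$ such that $\Mod_\E(U)$ has a dualizing object.
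\item \emph{Orientability.} Suppose that $\Mod_\E(X)$ has a dualizing object for every affine excellent $\QQ$-scheme $X$ with a dimension function. Then $\Real_\CC(\E)$ is complex orientable, and $2=0$ in $\pi_0\Real_\RR(\E)$.
\end{enumerate}
\end{thmi}

\begin{cori}\label{cor:D}
Consider the categories $\SH[\mathcal P^{-1}]$, where $\mathcal P$ is a set of primes, together with their plus and minus parts when $2\in\mathcal P$. Exactly one of them has dualizing objects on all excellent $\QQ$-schemes with a dimension function, namely $\SH_{\QQ,+}$.
\end{cori}

\subsection*{Earlier work}

Duality over a regular base goes back to Ayoub \cite{Ay1} and Cisinski--D\'eglise \cite{CD}. It was extended by Bondarko--D\'eglise \cite{BD}, by Cisinski \cite{Cis}, and in \cite{DFJK}. These results, together with absolute purity and finiteness, are inputs to our proofs. Absolute purity for the sphere spectrum was recently proved by Jin after inverting the residue characteristics \cite{Jin}. It does not help with the present question, since our counterexamples have characteristic zero.

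Two earlier results dispense with the regular base. Jin and Xie \cite{JX} build a dualizing object on the real spectrum out of a coherent dualizing complex. Dahlhausen, Hekking and Wolters \cite{DHW} show that G-theory is dualizing for $\mathbf{KGL}$-modules on every quasi-excellent $\QQ$-scheme of finite dimension. Theorem~\ref{thm:A} shows that the first result needs some hypothesis beyond excellence and a dimension function. Theorem~\ref{thm:C} shows that the second has no analogue for the sphere spectrum.

We do not settle the other main question left by \cite{DFJK} on this subject, namely finiteness and duality with integral coefficients at the residue characteristic. Outside characteristic zero, all our results are rational.

\subsection*{The existence results}

A complete local ring is a quotient of a regular ring, so it has a dualizing object. We transport this object to the henselization by Popescu's theorem, as Hinich did for coherent dualizing complexes \cite{Hin}. Some care is needed because $f^!$ does not commute with the transition maps in Popescu's theorem.

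For the plus part, the local objects are then glued by means of a pinning, an idea taken from Gabber's proof. The pinning uses the orientation. For the minus part the local objects form a gerbe on $X_r$, whose class is $w(X)$.

\subsection*{The counterexamples}

If a smooth variety $Z$ is embedded in two affine spaces, the two normal bundles are stably isomorphic, because both are opposite to the tangent bundle of $Z$. In infinitely many variables this fails. For a vector bundle $V$ on a smooth affine variety $\Sigma$, the Eilenberg swindle gives $\Sigma\times\AA^\infty\simeq V\times\AA^\infty$. So the same scheme has two embeddings in $\AA^\infty$, of finite codimension, whose normal bundles differ by $V$.

We glue the two copies of $\AA^\infty$ along this subscheme. We then localize along a compact set of points. The set is chosen generic enough that the result is excellent, and large enough that the topology of $V$ survives. Localizing at functions without zeros on a compact set is a device of Swan \cite{Swan}.

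\subsection*{Organization of the paper}

Section~\ref{sec:local} contains the criterion and the local existence theorem. Sections~\ref{sec:plus} and~\ref{sec:minus} treat the plus and minus parts and complete the proof of Theorem~\ref{thm:B}. Section~\ref{sec:glue} constructs the schemes used as counterexamples. Section~\ref{sec:orient} proves Theorem~\ref{thm:A}, Theorem~\ref{thm:C}(II) and Corollary~\ref{cor:D}.

\subsection*{Conventions}

From now on schemes are separated, noetherian and of finite dimension. We use motivic $\infty$-categories as in \cite{DFJK}. We write $\T_c$ for the constructible objects, $\Th(v)$ for the Thom object of a virtual bundle, and $\twist n=(n)[2n]$. Invertible objects are always meant to be $\otimes$-invertible.

An object $K\in\T_c(X)$ is \emph{dualizing} if $D_K=\uHom(-,K)$ preserves $\T_c(X)$ and $M\to D_KD_KM$ is an isomorphism for all $M\in\T_c(X)$.

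A \emph{dimension function} on an excellent scheme $X$ is a map $\delta:X\to\ZZ$ which drops by one under immediate specialization. For $f:Y\to X$ of finite type we put $\delta(y)=\delta(f(y))+\trdeg(\kappa(y)/\kappa(f(y)))$. If $Y$ is regular, $\delta_Y$ is the locally constant function which agrees with $\delta$ at the generic points of $Y$.

\section{Local existence of dualizing objects}\label{sec:local}

\begin{num}\label{num:inputs}
In this section schemes are quasi-excellent, and we are in one of two cases:
\begin{itemize}
\item[$(+)$] $\T=\SH_{\QQ,+}$, the category of Beilinson motives;
\item[$(0)$] $\T=\Mod_\E$ for a commutative algebra $\E$ in $\SH(\spec\QQ)$, and all schemes are $\QQ$-schemes.
\end{itemize}
The following facts are known in both cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Continuity.} The constructible objects are the compact ones, and $\T_c$ takes cofiltered limits of schemes with affine transition maps to colimits \cite[App.~A]{DFJK}. The pullbacks to the residue fields are jointly conservative \cite[Cor.~14]{Bac}.
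\item \emph{Absolute purity.} For a smoothable morphism $f$ of regular schemes, the fundamental class $\Th(L_f)\to f^!\un$ is an isomorphism (\cite[Thm.~14.4.1]{CD}, \cite[Thm.~C.1]{DFJK}). Fundamental classes are compatible with composition and with flat base change \cite{DJK}. In case $(+)$ the orientation identifies $\Th(L_f)$ with $\un\twist d$, where $d$ is the virtual relative dimension, compatibly with composition.
\item \emph{Finiteness and duality.} The six operations, for morphisms of finite type, preserve constructible objects. If $S$ is regular and $f:X\to S$ is of finite type, then $f^!\un$ is dualizing. See \cite[\S3]{DFJK} and \cite[Thm.~2.3.2]{Cis} for $(+)$, and \cite[Thm.~2.4.9]{BD} for $(0)$.
\item \emph{Regular base change.} Pullback along a regular morphism commutes with $f_*$ and $f^!$ for $f$ of finite type, and with $\uHom(M,-)$ for $M$ constructible. This follows from smooth base change, continuity and Popescu's theorem \cite[\S\S4.3--4.4]{CD}.
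\end{enumerate}
Invertible objects are constructible, since the unit is compact. Invertibility is a Nisnevich-local property. So is constructibility, by localization, since a Nisnevich cover splits over the strata of a finite stratification.
\end{num}

The next lemma is standard.

\begin{lm}\label{lm:formal}
Let $K\in\T(X)$ be dualizing.
\begin{enumerate}
\item If $i$ is a closed immersion or an \'etale morphism with target $X$, then $i^!K$ is dualizing.
\item The dualizing objects of $\T(X)$ are the objects $K'=K\otimes P$ with $P$ invertible, and $P\simeq\uHom(K,K')$.
\end{enumerate}
In particular, on a regular scheme the dualizing objects are the invertible ones.
\end{lm}

\begin{proof}
For a closed immersion, $i_*$ is fully faithful and $i_*D_{i^!K}\simeq D_Ki_*$. For $i$ \'etale, $i^*D_K\simeq D_{i^*K}i^*$, and any $M$ is a direct summand of $i^*i_!M$. This proves (1).

If $K'$ is dualizing, put $Q=D_KK'$. Then $K'\simeq D_KQ$, so $D_{K'}M\simeq D_K(M\otimes Q)$. Hence $-\otimes Q\simeq D_KD_{K'}$ is an auto-equivalence of $\T_c(X)$. Thus $Q$ is invertible and $K'\simeq K\otimes Q^{-1}$. The converse is clear, and $\uHom(K,K)=D_KD_K\un\simeq\un$. The last assertion follows from \ref{num:inputs}(c).
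\end{proof}

\begin{df}
A morphism $f:Y\to X$ of finite type is a \emph{good cover} if there is a proper surjective morphism $p:Y'\to X$ which factors through $f$ Zariski-locally on $Y'$. In case $(0)$ we also require that every point of $X$ lifts to a point of $Y'$ with the same residue field.
\end{df}

Good covers are stable under base change. Every $X$ has a good cover with affine regular source. In case $(0)$ this follows by noetherian induction from resolution of singularities \cite{Tem}. In case $(+)$ the good covers are the h-covers, and the assertion is Gabber's weak uniformization theorem \cite[Exp.~VII, Thm.~1.1]{ILO}.

\begin{lm}\label{lm:invertible}
Let $f:Y\to X$ be a good cover and $M\in\T(X)$. If $f^*M$ is invertible, so is $M$.
\end{lm}

\begin{proof}
With $p$ as in the definition, $p^*M$ is invertible. Let $\mathcal C\subseteq\T(X)$ be the thick subcategory generated by the image of $p_*$. We claim that $\mathcal C=\T(X)$.

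We may assume that $X$ is reduced and, by noetherian induction, that $\mathcal C$ contains all objects supported on proper closed subsets. There are a nonempty regular open $j:U\to X$ and a regular closed subscheme $U'\subseteq p^{-1}U$ such that $q:U'\to U$ is finite and surjective. In case $(0)$ we take $q$ to be an isomorphism. Any $N\in\T(U)$ is a summand of $q_*q^*N$; in case $(+)$ this uses the trace map and the rational coefficients. Therefore $j_!N$ is a summand of $j_!q_*q^*N$, which is in the image of $p_*$. The claim follows by localization.

Now consider the objects $N$ such that
$$\uHom(M,N)\otimes Q\longrightarrow\uHom(M,N\otimes Q)$$
is an isomorphism for all $Q$. They form a thick subcategory. It contains the image of $p_*$, by the projection formula and the invertibility of $p^*M$. So it contains $\un$, and $M$ is dualizable. The evaluation $M^\vee\otimes M\to\un$ becomes an isomorphism after $p^*$. Its cone is then left orthogonal to $\mathcal C$, hence zero.
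\end{proof}

\begin{num}\label{num:complete}
Let $x\in X$ and $\widehat X=\spec\widehat\OO_{X,x}$. The morphism $\widehat X\to X$ is regular, and we denote base change along it by a hat. In particular $\widehat Y$ is regular if $Y$ is regular and of finite type over $X$. By Cohen's structure theorem there is a closed immersion $\iota:\widehat X\to S$, where $S$ is the spectrum of a complete regular local ring. Put
$$\Omega_x=\iota^!\un_S\in\T_c(\widehat X).$$
By \ref{num:inputs}(b,c), this object is dualizing, and its exceptional pullback to a regular scheme of finite type is invertible.

Suppose that $X$ is excellent with dimension function $\delta$, and put $n_x=\delta(x)+\dim S$. For $Y$ regular and of finite type over $X$, we claim that
\begin{equation}\label{eq:vdim}
\operatorname{rk}L_{\widehat Y/S}+n_x=\delta_Y.
\end{equation}
Indeed, a generic point of $\widehat Y$ lies over a generic point $\eta\in Y$, over a point $\xi\in X$, and over a generic point $z$ of the formal fibre at $\xi$. The rank there is $\trdeg(\kappa(\eta)/\kappa(\xi))+\dim\overline{\{z\}}-\dim S$. Excellent local domains are formally equidimensional, so $\dim\overline{\{z\}}=\delta(\xi)-\delta(x)$. This gives \eqref{eq:vdim}.
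\end{num}

\begin{prop}\label{prop:sufficient}
Let $K\in\T_c(X)$. Suppose that $f^!K$ is invertible for one good cover $f:Y\to X$ with $Y$ regular. Then $K$ is dualizing, and $g^!K$ is invertible for every $g:Z\to X$ of finite type with $Z$ regular.
\end{prop}

\begin{proof}
Fix $x\in X$ and put $M=\uHom(\widehat K,\Omega_x)$. Duality on $\widehat X$ and on $\widehat Y$ exchanges the two inverse images, so
$$\widehat f^*M\simeq\uHom(\widehat f^!\widehat K,\widehat f^!\Omega_x).$$
Both arguments on the right are invertible, the first by regular base change. By Lemma~\ref{lm:invertible}, $M$ is invertible. Hence $\widehat K\simeq\Omega_x\otimes M^{-1}$, and $\widehat K$ has both properties asserted for $K$.

The functor $D_K$ preserves constructibility by \ref{num:inputs}(c). What remains to be proved is that certain maps are isomorphisms: the biduality maps, and the evaluation $\uHom(g^!K,\un)\otimes g^!K\to\un$. Their formation commutes with base change to $\widehat X$. As $x$ varies, these base changes are jointly conservative by \ref{num:inputs}(a).
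\end{proof}

\begin{num}\label{num:popescu}
Let $A=\OO^h_{X,x}$. By Popescu's theorem, $\widehat A=\widehat\OO_{X,x}$ is a filtered colimit of smooth $A$-algebras $A_\lambda$. Each $A_\lambda$ has a $\kappa(x)$-point, so it has a retraction $A_\lambda\to A$ because $A$ is henselian. The rings $A$, $A_\lambda$ and $\widehat A$ are all regular over $X$. The maps between them need not be flat.

Let $A'$ be one of these rings. Denote by $\mathcal U(A')\subseteq\T_c(\spec A')$ the thick subcategory generated by the objects
\begin{equation}\label{eq:basic}
p_*(N_{A'}\otimes P),
\end{equation}
where $p:Y\to X$ is proper, $N\in\T_c(Y)$, and $P$ is invertible on $Y_{A'}$. Here we use the same letter for a morphism and its base changes.
\end{num}

\begin{lm}\label{lm:approx}
With this notation:
\begin{enumerate}
\item Let $u:\spec A''\to\spec A'$ be an $A$-morphism between two of these schemes, and let $f:Z\to X$ be of finite type. Then $u^*$ sends $\mathcal U(A')$ into $\mathcal U(A'')$, and the exchange map $u^*f^!K\to f^!u^*K$ is an isomorphism for $K\in\mathcal U(A')$.
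\item For some $\lambda$, the object $\Omega_x$ is the pullback of an object of $\mathcal U(A_\lambda)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) It suffices to treat the objects \eqref{eq:basic}. The first assertion is proper base change. Let $p'$ and $f'$ be the projections from $Y\times_XZ$ to $Z$ and $Y$. Since $A'$ is regular over $X$, we have
$$f^!p_*(N_{A'}\otimes P)\simeq p'_*\big((f'^!N)_{A'}\otimes f'^*P\big).$$
The same formula holds over $A''$, and its right side commutes with $u^*$. The assertion follows from the transitivity of exchange maps.

(2) By continuity, $\mathcal U(\widehat A)$ is the colimit of the $\mathcal U(A_\lambda)$. So we must show that $\Omega_x\in\mathcal U(\widehat A)$.

In case $(+)$, stratify $X$ by finitely many regular affine subschemes $j:Y\to X$. Then $\Omega_x$ is an iterated extension of the objects $j_*j^!\Omega_x$. By purity, $j^!\Omega_x$ is a summand of a finite sum of objects $\un\twist n$. By regular base change, $j_*\un\twist n$ is the pullback of a constructible object on $X$.

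In case $(0)$, we prove by noetherian induction that $i_*i^!\Omega_x\in\mathcal U(\widehat A)$ for every reduced closed subscheme $i:Z\to X$. Let $Y\to Z$ be a resolution which is an isomorphism outside a nowhere dense closed subset $W$, and let $e:W'\to Y$ be the preimage of $W$. Write $p:Y\to X$ and $k:W\to X$. Localization gives a cocartesian square, that is, a cofibre sequence
$$p_*e_*e^!p^!\Omega_x\longrightarrow p_*p^!\Omega_x\oplus k_*k^!\Omega_x\longrightarrow i_*i^!\Omega_x.$$
The object $P=p^!\Omega_x$ is invertible, and $e_*e^!P\simeq(e_*e^!\un_Y)_{\widehat A}\otimes P$. So the two terms involving $p_*$ are of the form \eqref{eq:basic}. The induction hypothesis applies to $k_*k^!\Omega_x$.
\end{proof}

\begin{thm}\label{thm:local}
Let $X$ and $\T$ be as in \ref{num:inputs}.
\begin{enumerate}
\item There is a Nisnevich cover $U\to X$ such that $\T(U)$ has a dualizing object.
\item An object $K\in\T_c(X)$ is dualizing if and only if $g^!K$ is invertible for every $g:Z\to X$ of finite type with $Z$ regular. In particular, exceptional pullbacks preserve dualizing objects.
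\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix a good cover $f:Y\to X$ with $Y$ regular, and a point $x$. Choose $K_\lambda\in\mathcal U(A_\lambda)$ with pullback $\Omega_x$. By Lemma~\ref{lm:approx}(1), the constructible object $f^!K_\lambda$ pulls back to the invertible object $f^!\Omega_x$. By continuity and the same lemma, we may enlarge $\lambda$ so that $f^!K_\lambda$ is invertible.

Let $K$ be the pullback of $K_\lambda$ along a retraction $A_\lambda\to A$. Applying the lemma once more, $f^!K$ is invertible. By continuity, $K$ comes from a constructible object with the same property on a Nisnevich neighbourhood of $x$. That object is dualizing by Proposition~\ref{prop:sufficient}. By noetherian induction, finitely many of these neighbourhoods form a Nisnevich cover.

(2) Sufficiency is Proposition~\ref{prop:sufficient}. If $K$ is dualizing, then by Lemma~\ref{lm:formal} its restriction to $U$ differs from the object just constructed by an invertible factor. So $g^!K$ is invertible Nisnevich-locally on $Z$, again by Proposition~\ref{prop:sufficient}.
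\end{proof}

This proves Theorem~\ref{thm:C}(I).

\section{The plus part}\label{sec:plus}

\begin{num}
Let $\T=\SH_{\QQ,+}$, and let $X$ be excellent with dimension function $\delta$. We need two more known facts. First, the cohomology of any object of $\T(X)$ satisfies descent for h-hypercovers \cite[Thm.~14.3.4]{CD}. Second, for $Y$ regular and $m>0$,
\begin{equation}\label{eq:vanishing}
\pi_m\Maps_{\T(Y)}(\un,\un)=K_m(Y)^{(0)}_\QQ=0.
\end{equation}
The identification is \cite[Cor.~14.2.14]{CD}. The vanishing reduces to fields by the coniveau spectral sequence, and the higher K-groups of a field have positive weights \cite{Sou}.

Fix h-covers $f_0:Y_0\to X$ and $Y_1\to Y_0\times_XY_0$ with $Y_0$ and $Y_1$ affine and regular. Let $q_1,q_2:Y_1\to Y_0$ and $f_1:Y_1\to X$ be the projections. Put $\omega_a=\un_{Y_a}\twist{\delta_{Y_a}}$ for $a=0,1$. The fundamental classes give isomorphisms $\eta_i:\omega_1\to q_i^!\omega_0$. We keep this notation after any regular base change $U\to X$.
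\end{num}

\begin{df}
A \emph{pinning} of $K\in\T_c(U)$ is an isomorphism $\theta:\omega_0\to f_0^!K$ such that the two maps
$$q_1^!\theta\circ\eta_1,\quad q_2^!\theta\circ\eta_2:\ \omega_1\longrightarrow f_1^!K$$
are homotopic.
\end{df}

A pinned object is dualizing by Proposition~\ref{prop:sufficient}. So the following result contains Theorem~\ref{thm:B}(II).

\begin{thm}\label{thm:plus}
The space of pinned objects of $\T_c(X)$ is contractible.
\end{thm}

\begin{proof}
For $U$ \'etale over $X$, let $\mathcal F(U)$ be the space of pinned objects on $U$. The pairs $(K,\theta)$ form a Nisnevich sheaf of spaces. By \eqref{eq:vanishing}, the condition on $\theta$ is an equality in a discrete mapping space, so it is local. Hence $\mathcal F$ is a Nisnevich sheaf. It suffices to show that its values are empty or contractible, and that it is locally nonempty.

Let $(K,\theta)$ and $(K',\theta')$ be pinned objects on $U$, and write $K'=K\otimes P$ with $P$ invertible. For $g:Z\to U$ of finite type, $g^!K$ is dualizing, so
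$$\Maps(g^!K,g^!K')\simeq\Maps(\un_Z,g^*P).$$
In particular $f_0^*P\simeq\un$. Every $Z$ has an h-hypercover by regular schemes mapping to $Y_0$. By descent and \eqref{eq:vanishing}, these mapping spaces are therefore discrete, and they form an h-sheaf of sets. Thus $\Maps(K,K')$ is the equalizer of
$$q_1^!,q_2^!:\Maps(f_0^!K,f_0^!K')\rightrightarrows\Maps(f_1^!K,f_1^!K').$$
By the definition of a pinning, $\theta'\theta^{-1}$ lies in this equalizer. So the space of morphisms $(K,\theta)\to(K',\theta')$ is contractible. By symmetry, these morphisms are isomorphisms.

For local existence, fix $x\in X$ and use the notation of \ref{num:complete}. By \eqref{eq:vdim}, the fundamental class of $\widehat Y_0\to S$ is an isomorphism $\theta:\omega_0\to f_0^!\Omega_x\twist{n_x}$. It is a pinning, because both composites in the definition are the fundamental class of $\widehat Y_1\to S$.

Now repeat the proof of Theorem~\ref{thm:local}(1) for $\Omega_x\twist{n_x}$. By Lemma~\ref{lm:approx}(1), the constructible objects $f_0^!K_\lambda$ and $f_1^!K_\lambda$ commute with all the base changes used there. The $\omega_a$ and $\eta_i$ are pulled back from $X$. So by continuity the isomorphism $\theta$, and the equality it satisfies, descend to some $A_\lambda$. They then restrict to $A$ and spread out to a Nisnevich neighbourhood of $x$.
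\end{proof}

\section{The minus part and the obstruction class}\label{sec:minus}

We record a standard fact about sheaves, which will be used again in Section~\ref{sec:orient}.

\begin{lm}\label{lm:locconst}
Let $W$ be a topological space and $\Lambda$ a commutative ring spectrum. Every invertible sheaf of $\Lambda$-modules on $W$ is locally constant.
\end{lm}

\begin{proof}
Let $P$ be invertible and $z\in W$. Tensoring with the constant sheaf $P_z^{-1}$, we may assume that $P_z\simeq\Lambda$. Extend the generators of $P_z$ and $P_z^{-1}$ to sections near $z$. Their product is a section of $\Lambda$ with germ $1$, so it equals $1$ on a smaller neighbourhood. There the two sections give inverse isomorphisms between $\Lambda$ and $P$.
\end{proof}

\begin{num}
Let $X$ be excellent with dimension function $\delta$. Restriction to the fibre $X_\QQ$ is an equivalence on $\SH_{\QQ,-}$ and commutes with the six operations \cite[\S2]{DFJK}. It does not change the real spectrum. Together with Theorem~\ref{thm:local}(2), applied to each of the two parts, this proves Theorem~\ref{thm:B}(I). For the converse direction in the minus part, note that a regular scheme of finite type over $X_\QQ$ spreads out to a regular scheme of finite type over $X$, since regular loci are open.

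Assume from now on that $X=X_\QQ$. Bachmann's theorem \cite[Thm.~35]{Bac} gives monoidal equivalences, compatible with pullbacks,
$$\Der_{\AA^1}(X,\ZZ)[\rho^{-1}]\simeq\Der(X_r,\ZZ),\qquad\SH(X)_{\QQ,-}\simeq\Der(X_r,\QQ).$$
Both categories fall under case $(0)$. Let $\Lambda$ be $\ZZ$ or $\QQ$. By Lemma~\ref{lm:locconst}, an invertible object of $\Der(X_r,\Lambda)$ is locally isomorphic to $\Lambda[n]$. We call the locally constant function $n$ its \emph{degree}. The degree of $\Th(v)$ is the rank of $v$.
\end{num}

\begin{num}\label{num:normalized}
Let $U$ be \'etale over $X$. We call a dualizing object $K\in\Der(U_r,\ZZ)$ \emph{normalized} if $g^!K$ has degree $\delta_Z$ for every $g:Z\to U$ of finite type with $Z$ regular.

It suffices to check this on one good cover $Y\to U$ with $Y$ regular. Indeed, by purity the function $\deg(g^!K)-\delta_Z$ is compatible with pullback between regular schemes. Given $Z$, a regular good cover of $Z\times_UY$ maps to $Y$ and is surjective onto $Z$ on real spectra.

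Normalized objects exist Nisnevich-locally. To see this, run the proof of Theorem~\ref{thm:local}(1) with $\Omega_x[n_x]$, whose exceptional pullback to $\widehat Y$ has degree $\delta_Y$ by \eqref{eq:vdim}. Real spectra are spectral spaces and commute with cofiltered limits. So an equality of two locally constant functions which holds in the limit holds at a finite stage.

Fix a Nisnevich cover $U\to X$ and a normalized object $K_U$. The map $U_r\to X_r$ is a surjective local homeomorphism, and $(U\times_XU)_r=U_r\times_{X_r}U_r$ \cite[\S1]{Sch}. By Lemma~\ref{lm:formal}, on $U\times_XU$ we have
\begin{equation}\label{eq:transition}
\mathrm{pr}_2^*K_U\simeq\mathrm{pr}_1^*K_U\otimes\mathcal L,\qquad
\mathcal L=\uHom(\mathrm{pr}_1^*K_U,\mathrm{pr}_2^*K_U).
\end{equation}
The normalization shows that $\mathcal L$ has degree zero, so it is a local system of rank one. Note also that $K_U\otimes\QQ$ is dualizing in $\Der(U_r,\QQ)$. This follows from Theorem~\ref{thm:local}(2), since $g^!$ commutes with colimits.
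\end{num}

\begin{df}
For an open subset $W\subseteq X_r$, let $\mathcal G_\Lambda(W)$ be the space of objects of $\Der(W,\Lambda)$ whose pullback to $W\times_{X_r}U_r$ is locally isomorphic to $K_U\otimes\Lambda$.
\end{df}

\begin{lm}\label{lm:gerbe}
The sheaf $\mathcal G_\Lambda$ is a gerbe on $X_r$ banded by $\Lambda^\times$. Up to equivalence it is independent of $U$, $K_U$ and $\delta$. It has a global section if and only if $\Der(X_r,\Lambda)$ has a dualizing object.
\end{lm}

\begin{proof}
By \eqref{eq:transition}, the pullback of $K_U\otimes\Lambda$ along a local section of $U_r\to X_r$ is a local section of $\mathcal G_\Lambda$. Any two sections are locally isomorphic by definition. Their derived endomorphism sheaf is $\Lambda$, by Lemma~\ref{lm:formal}(2). So $\mathcal G_\Lambda$ is a gerbe with the stated band. Two normalized objects are locally isomorphic on a common Nisnevich cover, as in \eqref{eq:transition}. Changing $\delta$ only introduces a locally constant shift.

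Let $K$ be a global section. Then $\uHom(K_U\otimes\Lambda,K|_U)$ is a local system of rank one, and $K|_U$ is its tensor product with $K_U\otimes\Lambda$. So $K|_U$ is dualizing. Hence $K$ is constructible, and it is dualizing by Theorem~\ref{thm:local}(2).

Conversely, let $K$ be dualizing, and write $K|_U=(K_U\otimes\Lambda)\otimes P$. By \eqref{eq:transition}, the degree of $P$ descends to a locally constant function on $X_r$. Shifting $K$ by the opposite of this function gives a global section.
\end{proof}

\begin{df}
We let $w(X)\in H^2(X_r,\ZZ/2)$ be the class of $\mathcal G_\ZZ$.
\end{df}

\begin{proof}[Proof of Theorem~\ref{thm:B}(III) and (IV)]
The gerbe $\mathcal G_\QQ$ is induced from $\mathcal G_\ZZ$ along $\{\pm1\}\to\QQ^\times$. This inclusion is split, so $\mathcal G_\QQ$ is trivial if and only if $w(X)=0$. A dualizing object of $\SH_\QQ=\SH_{\QQ,+}\times\SH_{\QQ,-}$ is a pair of dualizing objects. So the existence statement follows from Theorem~\ref{thm:plus} and Lemma~\ref{lm:gerbe}.

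The gerbe $\mathcal G_\ZZ$ is determined by the cover $U_r$, the local system $\mathcal L$, and the composition law of $\mathcal L$ on the triple product. If $f:X'\to X$ is of finite type, then $f^!K_U$ is normalized on $U\times_XX'$. Applying $f^!$ to \eqref{eq:transition} shows that the data attached to it are the pullbacks of those attached to $K_U$. Hence $w(X')=f^*w(X)$.

For (IV), the real spectrum of a semi-local ring has no higher sheaf cohomology \cite[Prop.~19.2.1]{Sch}. The cohomological dimension of $X_r$ is at most $\dim X$ \cite[Thm.~7.6]{Sch}. Finally, $X_r$ is empty if no residue field is formally real.
\end{proof}

\section{Gluing two affine spaces}\label{sec:glue}

Throughout this section, $x=(x_1,x_2,\dots)$ is an infinite sequence of variables.

\begin{lm}\label{lm:excellent}
Let $A$ be an algebra of finite type over a field $F$, and put $A_N=A[x_1,\dots,x_N]$.
\begin{enumerate}
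\item For a prime $\mathfrak p\subset A[x]$ we have $\hgt\mathfrak p=\sup_N\hgt(\mathfrak p\cap A_N)$. If this is finite, then $\mathfrak p$ is generated by $\mathfrak p\cap A_N$ for large $N$.
\item A localization $B$ of $A[x]$ of finite Krull dimension is noetherian and excellent. It is regular if $A$ is.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Put $\mathfrak p_N=\mathfrak p\cap A_N$. Chains of primes in $A_N$ extend to $A[x]$, and a finite chain in $A[x]$ stays strict in $A_N$ for large $N$. This gives the formula. If $\mathfrak p_{N+1}\neq\mathfrak p_NA_{N+1}$, then $\hgt\mathfrak p_{N+1}>\hgt\mathfrak p_N$. For $\mathfrak p$ of finite height this happens only finitely often.

(2) By (1), every prime of $B$ is finitely generated, so $B$ is noetherian by Cohen's theorem. Also by (1), each local ring of $B$ is a localization of $A_N\otimes_FF(x_{N+1},x_{N+2},\dots)$ for some $N$. So it is excellent, and it is regular if $A$ is.

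It remains to show that a $B$-algebra $B'$ of finite type has open regular locus. Since $B'$ is finitely presented, it is a localization of $A'[x_{N+1},x_{N+2},\dots]$ with $A'$ of finite type over $F$. The map $A'\to B'$ is flat, and its fibres are regular by the previous paragraph. So the regular locus of $B'$ is the preimage of that of $A'$.
\end{proof}

\begin{num}\label{num:data}
Let $(F,\KK)$ be either $(\QQ,\RR)$ or $(\QQ(i),\CC)$. We start from the following data:
\begin{itemize}
\item a smooth closed subvariety $\Sigma_0\subseteq\AA^m_\QQ$ of pure dimension $d$, such that $\Gamma=\Sigma_0(\RR)$ is compact and nonempty;
\item a vector bundle $V$ of constant rank on $\Sigma=\Sigma_0\otimes F=\spec C$.
\end{itemize}
Let $\Delta=(\Gamma\times[0,1])/(\Gamma\times\{0\})$ be the cone over $\Gamma=\Gamma\times\{1\}$. It is a contractible compact polyhedron. For a compact space $W$, write $\mathcal C(W)$ for the algebra of continuous functions $W\to\KK$.
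\end{num}

\begin{thm}\label{thm:construction}
There is an affine excellent $F$-scheme $X=X(\Sigma,V)$ with a dimension function, which is the union of two closed subschemes $X_1$ and $X_2$ with intersection $Z$, such that:
\begin{enumerate}
\item The schemes $X_1$, $X_2$ and $Z$ are regular, and their rings are filtered colimits of smooth $F$-algebras.
\item There is a morphism $Z\to\Sigma$ such that the normal bundles $N_j$ of $Z$ in $X_j$ satisfy $[N_1]-[N_2]=[V|_Z]$ in $K_0(Z)$.
\item There are $F$-algebra maps $\OO(X_j)\to\mathcal C(\Delta)$ and $\OO(Z)\to\mathcal C(\Gamma)$, compatible with restriction, such that $C\to\OO(Z)\to\mathcal C(\Gamma)$ is evaluation on $\Gamma$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\begin{num}
\emph{The two embeddings.} Let $\Sigma_1=\Sigma$, and let $\Sigma_2$ be the total space of $V$. For $n$ large, choose closed embeddings $\Sigma_j\subset\AA^n_F=\spec F[t_1,\dots,t_n]$ of codimension $c_j\geqslant d+2$. We choose them so that $t_1,\dots,t_m$ restrict to the given coordinates of $\Sigma$, and $t_{m+1}$ restricts to zero.

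Put $R=F[t_1,\dots,t_n,x]$, and let $I_j\subset R$ be the ideal generated by the equations of $\Sigma_j$. If $M$ is the projective $C$-module of sections of $V^\vee$, then
$$R/I_1=\Sym_C(C^{(\infty)}),\qquad R/I_2=\Sym_C(M\oplus C^{(\infty)}).$$
Choose $M'$ such that $M\oplus M'$ is free of positive finite rank. Then
$$C^{(\infty)}\simeq(M\oplus M')^{(\infty)}\simeq M\oplus(M'\oplus M)^{(\infty)}\simeq M\oplus C^{(\infty)}.$$
So we obtain two surjections $\pi_1,\pi_2:R\to C[x]$ with kernels $I_1$ and $I_2$. Both send $t_1,\dots,t_m$ to the coordinates of $\Sigma$ and $t_{m+1}$ to zero.
\end{num}

\begin{num}
\emph{The two cones.} Choose real numbers $a_1,a_2,\dots$, and a further real number $b_y$ for each variable $y$ of $R$, all algebraically independent over $\QQ$. For $\theta\in\Gamma$, let $\gamma_\theta:C[x]\to\KK$ be evaluation at $\theta$ on $C$, with $x_i\mapsto a_i$. For $(\theta,s)\in\Delta$, define an $F$-algebra map $e_{j,\theta,s}:R\to\KK$ on the variables by
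$$e_{j,\theta,s}(y)=s\,\gamma_\theta(\pi_j(y))+(1-s)\,b_y.$$
These assemble into homomorphisms $\gamma:C[x]\to\mathcal C(\Gamma)$ and $e_j:R\to\mathcal C(\Delta)$, and $e_j$ restricts to $\gamma\pi_j$ on $\Gamma$.

Let $S_j\subset R$ be the set of $h$ such that $e_j(h)$ has no zero on $\Delta$. Let $S\subset C[x]$ be the set of $h$ such that $\gamma(h)$ has no zero on $\Gamma$. Put
$$B_j=S_j^{-1}R,\qquad B_0=S^{-1}C[x].$$
\end{num}

\begin{lm}\label{lm:zeros}
An ideal $J\subseteq R$ whose elements have no common zero under $e_j$ meets $S_j$.
\end{lm}

\begin{proof}
The functions $e_j(t_1),\dots,e_j(t_{m+1})$ are real-valued. They separate the points of $\Delta$: the last one determines $s$, and for $s\neq0$ the others then determine $\theta$. By the Stone--Weierstrass theorem, $e_j(R)$ is dense in $\mathcal C(\Delta)$.

By compactness, finitely many $h_l\in J$ have no common zero. So $\sum\varphi_l\,e_j(h_l)=1$ for some continuous functions $\varphi_l$. If $g_l\in R$ approximates $\varphi_l$ well enough, then $\sum g_lh_l$ lies in $S_j$.
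\end{proof}

\begin{lm}\label{lm:heights}
The kernel of $e_{j,\theta,s}$ has height at most $d+1$ if $s\neq1$, and at most $d+c_j$ if $s=1$. In particular, it contains $I_j$ only if $s=1$.
\end{lm}

\begin{proof}
Suppose $s\neq1$. Let $y_1,\dots,y_N$ be distinct variables of $R$, with images $z_1,\dots,z_N$. The numbers $\gamma_\theta(\pi_j(y_l))$ lie in $F(a,\theta)$. Hence
$$b_{y_1},\dots,b_{y_N}\in F(a,\theta,s,z_1,\dots,z_N).$$
The $b_{y_l}$ are algebraically independent over $F(a)$, and $F(\theta,s)$ has transcendence degree at most $d+1$. So $F(z_1,\dots,z_N)$ has transcendence degree at least $N-d-1$. This says that the kernel meets $F[y_1,\dots,y_N]$ in a prime of height at most $d+1$. Now apply Lemma~\ref{lm:excellent}(1).

Suppose $s=1$. Since the $a_i$ are algebraically independent, the same lemma shows that $\mathfrak q=\ker\gamma_\theta$ has height at most $d$ in $C[x]$. View $\mathfrak q$ as a prime of $R/I_j=\OO(\Sigma_j)[x]$. Its contraction to each $\OO(\Sigma_j)[x_1,\dots,x_N]$ has height at most $d$. So the contraction of $\pi_j^{-1}\mathfrak q$ to each $F[t,x_1,\dots,x_N]$ has height at most $d+c_j$.

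The last assertion holds because a prime containing $I_j$ has height at least $c_j\geqslant d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By Lemma~\ref{lm:zeros}, a prime of $R$ disjoint from $S_j$ is contained in the kernel of some $e_{j,\theta,s}$. So $B_j$ has finite dimension by Lemma~\ref{lm:heights}. By Lemma~\ref{lm:excellent}, it is an excellent regular domain.

We claim that $\pi_j$ induces an isomorphism $B_j/I_jB_j\simeq B_0$. Clearly $\pi_j(S_j)\subseteq S$. Conversely, let $h\in S$. By Lemma~\ref{lm:heights}, the common zeros of $I_j$ lie on $\Gamma$, where $\gamma(h)$ does not vanish. So the ideal $\pi_j^{-1}(hC[x])$ has no common zero, and it meets $S_j$ by Lemma~\ref{lm:zeros}. Thus $h$ divides an element of $\pi_j(S_j)$, which proves the claim. In particular $B_0$ has finite dimension, and it is regular by Lemma~\ref{lm:excellent}.

Put $B=B_1\times_{B_0}B_2$, and
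$$X=\spec B,\qquad X_j=\spec B_j,\qquad Z=\spec B_0.$$
The ring $B$ surjects onto each $B_j$ and embeds in $B_1\times B_2$, so it is noetherian. Excellence can be tested on the reduced irreducible components, which are $X_1$ and $X_2$. So $X$ is excellent. The dimension functions $c_j-\codim_{X_j}$ on $X_j$ both restrict to $-\codim_Z$ on $Z$, so they glue to a dimension function on $X$.

Properties (1) and (3) hold by construction. The bundle $N_j$ is the pullback of the normal bundle of $\Sigma_j$ in $\AA^n$. Hence $[N_1]=n-[T_\Sigma]$ and $[N_2]=n-[T_\Sigma]-[V]$ in $K_0(Z)$. The two classes are pulled back along the same morphism $Z\to\Sigma$, because the isomorphism $R/I_1\simeq R/I_2$ is $C$-linear. This proves (2).
\end{proof}

\section{Duality and orientations}\label{sec:orient}

\begin{num}\label{num:betti}
Keep the notation of \ref{num:data}. Let $\E$ be a commutative algebra in $\SH(\spec\QQ)$, and put $\Lambda=\Real_\KK(\E)$. For a smooth $F$-variety $U$, Betti realization is a symmetric monoidal colimit-preserving functor
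$$\Mod_\E(U)\longrightarrow\Sh(U(\KK),\Lambda).$$
It commutes with pullbacks, and it sends the Thom object of a vector bundle $N$ to the local system $\Lambda\otimes S^{N(\KK)}$ of fibrewise one-point compactifications. For $\KK=\CC$ see \cite{Ay2}. The construction for $\KK=\RR$ is the same. Indeed, taking real points turns smooth morphisms into submersions, Nisnevich squares into homotopy pushouts, and $\AA^1$ into a contractible space, and it makes Thom spaces invertible.

Now let $B$ be a filtered colimit of smooth $F$-algebras, with a homomorphism $B\to\mathcal C(W)$. Each map $\spec B\to U$ to a smooth affine $F$-variety gives a continuous map $W\to U(\KK)$. The category of all such maps is cofiltered, with limit $\spec B$. By continuity we get a symmetric monoidal functor
$$\Mod_\E(\spec B)\longrightarrow\Sh(W,\Lambda),$$
which is natural in $(B,W)$ and does not depend on a presentation of $B$.
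\end{num}

\begin{thm}\label{thm:orientable}
If $\Mod_\E(X(\Sigma,V))$ has a dualizing object, then the topological vector bundle $V(\KK)|_\Gamma$ is $\Lambda$-orientable.
\end{thm}

\begin{proof}
Let $K$ be dualizing, and let $P_j$ be its exceptional pullback to $X_j$. By Lemma~\ref{lm:formal}, $P_j$ is invertible, since $X_j$ is regular. Compute the exceptional pullback of $K$ to $Z$ through $X_1$ and through $X_2$. By purity,
$$P_1|_Z\otimes\Th(-N_1)\simeq P_2|_Z\otimes\Th(-N_2).$$
By Theorem~\ref{thm:construction}(2), this gives
$$\Th(V|_Z)\simeq P_1|_Z\otimes P_2^{-1}|_Z.$$

Apply the realization functors attached to Theorem~\ref{thm:construction}(3). The realization of $P_j$ is an invertible sheaf on $\Delta$. It is locally constant by Lemma~\ref{lm:locconst}, hence constant because $\Delta$ is a contractible polyhedron. The realization of $P_j|_Z$ is its restriction to $\Gamma$, so it is constant too. Therefore the local system $\Lambda\otimes S^{V(\KK)}$ is constant on $\Gamma$. Its stalks are a fixed shift of $\Lambda$, so a trivialization of it is a $\Lambda$-orientation.
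\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\KK=\RR$. Let $\Sigma_0$ be the affine conic of symmetric idempotent $2\times2$ matrices of rank one, and let $V$ be the image of the universal idempotent. Then $\Gamma=\RR\PP^1$, and $V(\RR)$ is the M\"obius bundle. Put $X=X(\Sigma,V)$.

The monodromy of $\Lambda\otimes S^{V(\RR)}$ around $\Gamma$ is $-1$. So if $\Mod_\E(X)$ has a dualizing object, Theorem~\ref{thm:orientable} gives
\begin{equation}\label{eq:two}
2=0\quad\text{in }\pi_0\Real_\RR(\E).
\end{equation}
The field $\QQ$ has a single ordering, so real realization identifies $\SH(\spec\QQ)_-$ with the category of spectra with $2$ inverted, and $\E_-$ with $\Real_\RR(\E)[1/2]$ \cite{Bac}. Thus \eqref{eq:two} forces $\E_-=0$. The sphere spectrum and its rationalization have nonzero minus parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(II)]
The assertion on the real realization is \eqref{eq:two}. Now take $\KK=\CC$ and $r\geqslant1$. Let $\Sigma_0$ be the $\QQ$-variety of hermitian idempotent matrices of size $r+1$ and rank one, relative to $\QQ(i)/\QQ$. Over $F=\QQ(i)$ it becomes the variety of all idempotents of rank one, so it is smooth. Let $V$ be the image of the universal idempotent. Then $\Gamma=\CC\PP^r$, and $V(\CC)|_\Gamma$ is the tautological line bundle.

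By Theorem~\ref{thm:orientable}, this bundle is $\Lambda$-orientable. Its Thom space is $\CC\PP^{r+1}$. So there is a class in $\widetilde\Lambda^2(\CC\PP^{r+1})$ which restricts to a generator on $\CC\PP^1$. Its powers of exponent at most $l$ form a basis of $\Lambda^*(\CC\PP^l)$, for every $l\leqslant r+1$. Since $r$ is arbitrary, all the maps $\widetilde\Lambda^2(\CC\PP^{l+1})\to\widetilde\Lambda^2(\CC\PP^l)$ are surjective. Hence the generator extends to $\CC\PP^\infty$, and $\Lambda$ is complex orientable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The category $\SH_{\QQ,+}$ has the property by Theorem~\ref{thm:plus}. The categories $\SH[\mathcal P^{-1}]$ and their minus parts do not, by Theorem~\ref{thm:A}.

The complex realization of the unit of $\SH[\mathcal P^{-1}]_+$ is the topological sphere with $\mathcal P$ inverted. If it were complex orientable, it would be a retract of $\mathrm{MU}[\mathcal P^{-1}]$, and its homotopy groups would be torsion-free. But for a prime $\ell\notin\mathcal P$ it has $\ell$-torsion in degree $2\ell-3$. So Theorem~\ref{thm:C}(II) excludes the remaining plus parts.
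\end{proof}

\begin{rem}
For the scheme $X$ of Theorem~\ref{thm:A}, Theorem~\ref{thm:B} shows that $w(X)\neq0$. It also shows that $X$ has a dualizing Beilinson motive, and that $\SH_\QQ$ has a dualizing object on each local ring of $X$. By \cite{DFJK}, $X$ admits no morphism of finite type to a regular quasi-excellent scheme.
\end{rem}

\begin{thebibliography}{DFJK}

\bibitem[Ay1]{Ay1} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I}, Ast\'erisque \textbf{314} (2007).

\bibitem[Ay2]{Ay2} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu \textbf{9} (2010), 225--263.

\bibitem[Bac]{Bac} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. \textbf{154} (2018), 883--917.

\bibitem[BD]{BD} M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. \textbf{311} (2017), 91--189.

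\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Cohomological methods in intersection theory}, arXiv:1905.03478.

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem[DHW]{DHW} C.~Dahlhausen, J.~Hekking and S.~Wolters, \emph{Duality for KGL-modules in motivic homotopy theory}, arXiv:2508.00064.

\bibitem[DFJK]{DFJK} F.~D\'eglise, J.~Fasel, F.~Jin and A.~A.~Khan, \emph{On the rational motivic homotopy category}, J. \'Ec. polytech. Math. \textbf{8} (2021), 533--583.

\bibitem[DJK]{DJK} F.~D\'eglise, F.~Jin and A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3935--3993.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Rings with approximation property admit a dualizing complex}, Math. Nachr. \textbf{163} (1993), 289--296.

\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

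\bibitem[Jin]{Jin} F.~Jin, \emph{Motivic absolute purity away from the characteristic}, arXiv:2611.41079.

\bibitem[JX]{JX} F.~Jin and H.~Xie, \emph{A Gersten complex on real schemes}, arXiv:2007.04625.

\bibitem[Sch]{Sch} C.~Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. \textbf{1588}, Springer, 1994.

\bibitem[Sou]{Sou} C.~Soul\'e, \emph{Op\'erations en K-th\'eorie alg\'ebrique}, Canad. J. Math. \textbf{37} (1985), 488--550.

\bibitem[Swa]{Swan} R.~G.~Swan, \emph{Topological examples of projective modules}, Trans. Amer. Math. Soc. \textbf{230} (1977), 201--234.

\bibitem[Tem]{Tem} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

\end{thebibliography}

\end{document}
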